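\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FPT}{\textnormal{\textsf{FPT}}}
\newcommand{\Wone}{\textnormal{\textsf{W}[1]}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\dtw}{dtw}
\DeclareMathOperator{\ex}{ex}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\pbDef}[4]{\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
\textsc{#1}\\[4pt]\begin{tabular}{lp{0.8\textwidth}}
\textsc{Instance}: & #2\\ \textsc{Parameter}: & #3\\ \textsc{Question}: & #4
\end{tabular}\end{minipage}}\end{center}}

\title{Parameterized Complexity Classification for Directed Treewidth Deletion}
\author{Claude}
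\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed $\eta$, deleting $k$ vertices from an undirected graph to reach treewidth at most $\eta$ is fixed-parameter tractable in $k$. For directed treewidth, the case $\eta=0$ is \textsc{Directed Feedback Vertex Set}, which has been known to be tractable since 2008. We settle all remaining cases: the problem is \Wone-hard for every fixed $\eta\ge1$, and under the Exponential Time Hypothesis it has no $f(k)n^{o(k)}$-time algorithm. The same bounds hold for hitting any fixed strongly $2$-connected digraph as a butterfly minor or as a topological minor.

We also classify the problem of removing a fixed weakly connected subgraph $H$ from all strong components. It was known to be tractable when $H$ has a spanning out-tree or in-tree, and we prove that it is \Wone-hard in every other case. All these results come from one reduction, which realizes a simultaneous cut problem inside a single digraph. We complement them with fpt-approximation algorithms: factor $4(\eta+1)$ for recognizable classes of directed treewidth at most $\eta$, and factor $3$ for any finite family of forbidden subgraphs.
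\end{abstract}

\tableofcontents

\section{Introduction}

\head{Background.}
Vertex deletion problems in undirected graphs are well understood when the target class is closed under minors. The work of Robertson and Seymour~\cite{RS13,RS20} shows that all of them are fixed-parameter tractable in the number $k$ of deleted vertices. A central case is deletion to treewidth at most $\eta$. It contains \textsc{Vertex Cover} and \textsc{Feedback Vertex Set}, and it has a single-exponential algorithm for every fixed $\eta$~\cite{FLMS}. Hitting all topological minor models of a fixed graph is tractable as well~\cite{FLPSZ}.

The directed theory begins with the theorem of Chen, Liu, Lu, O'Sullivan and Razgon~\cite{CLLOR} that \textsc{Directed Feedback Vertex Set} (DFVS) is in \FPT. Acyclic digraphs are those of \emph{directed treewidth} zero in the sense of Johnson, Robertson, Seymour and Thomas~\cite{JRST}. Thus DFVS is the first level of a hierarchy that parallels the undirected one. Digraphs of directed treewidth one have been characterized~\cite{Wiederrecht}, and directed treewidth can be approximated in fpt time~\cite{CLMS}. To the best of our knowledge, however, the complexity of the deletion problem has not been determined for any $\eta\ge1$.

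Several generalizations of DFVS are known to be tractable. G\"oke, Marx and Mnich handled hitting all long cycles~\cite{GMMlong} and bounding the size of the strong components~\cite{GMMgen}. Neogi, Ramanujan, Saurabh and Sharma~\cite{NRSS} introduced the problem of deleting vertices so that no strong component contains a subgraph from a fixed finite family $\HH$. They proved tractability when all members of $\HH$ are rooted and when $\HH$ contains a directed path, which leaves the general case open. The known hard relatives of DFVS include \textsc{Directed Odd Cycle Transversal}~\cite{LRSZ}, \textsc{Directed Symmetric Multicut}~\cite{OPW} and deletion to Eulerian strong components~\cite{BJRS}. Those problems involve parities, lists of cut requests or degree balance, none of which is available when we only ask for small width.

\head{Our contributions.}
We prove that the directed hierarchy is tractable only at its first level. Deletion to directed treewidth at most $\eta$ is \Wone-hard for every fixed $\eta\ge1$. Under the Exponential Time Hypothesis (ETH), the exponent in the trivial enumeration of $n^k$ sets cannot be lowered to $o(k)$. The result holds for vertex and arc deletion, and it is insensitive to the variations in the definition of directed treewidth.

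The same reduction has two further consequences. First, hitting $H$ as a butterfly or topological minor is \Wone-hard for every strongly connected $H$ with all in- and out-degrees at least two. Second, we complete the classification of the problem of Neogi et al.\ for a single weakly connected forbidden subgraph: their algorithm and its mirror image cover all tractable cases.

\head{Intractability results.}
Our reduction is related to an idea of Dabrowski, Jonsson, Ordyniak, Osipov, Pilipczuk and Sharma~\cite{DJOOPS}. In their study of interval constraints, they showed that tractable cut problems become \Wone-hard when one deletion set has to serve two digraphs \emph{simultaneously}. They reduce from \textsc{Multicolored Biclique} with a budget that allows one deletion on each of several long paths, and the two digraphs impose different conditions on the same deletion.

We have only one digraph, and different \emph{strong components} play roles similar to those of the different digraphs. A deletion splits a path into a prefix and a suffix, and these end up in different strong components. One component needs the prefix to be short and the other needs the suffix to be short. Each colour class is listed in opposite orders along two paths, a device familiar from hardness proofs for \textsc{Directed Multicut}~\cite{MR,PW}. The two deletions then select one vertex of the class.

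It remains to test adjacency without raising the width. For each non-edge we add a \emph{probe}, a vertex that is joined to a small complete digraph through two prefixes and two suffixes. All four connections survive only if both ends of the non-edge are selected, and then the width goes up. A probe that has lost a connection is harmless, however many such probes there are.

\head{Approximation results.}
We show that the hardness disappears if the solution may be larger by a constant factor. For recognizable hereditary classes of directed treewidth at most $\eta$ that are determined by their strong components, we obtain factor $4(\eta+1)$. This adapts an approach of Gupta, Lee, Li, Manurangsi and W{\l}odarczyk~\cite{GLLMW} to digraphs. For every finite family of forbidden subgraphs we obtain factor $3$. Here we pay separately for cuts in the two directions, in the spirit of~\cite{LMRSZ}, and use the closest-cut branching of Kratsch and Wahlstr\"om~\cite{KW}.

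\head{Roadmap.}
Section~\ref{sec:prelims} fixes the terminology. Section~\ref{sec:class} states the hardness results and derives the classification from them. The reductions are in Section~\ref{sec:hard} and the approximation algorithms in Section~\ref{sec:approx}. Section~\ref{sec:disc} lists what remains open.

\section{Preliminaries}\label{sec:prelims}

Digraphs have no loops or parallel arcs, but may have two opposite arcs between a pair of vertices. A \emph{complete} digraph has all possible arcs. Paths and cycles are directed unless stated otherwise, and subgraphs need not be induced. A strong component is \emph{nontrivial} if it has more than one vertex. It is a \emph{source component} if no arc enters it and a \emph{sink component} if no arc leaves it. We write $[n]$ for $\{1,\dots,n\}$.

\subsection{Parameterized Complexity}

We follow the terminology of~\cite{book}. Every class $\G$ of digraphs defines a deletion problem.

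\pbDef{$\G$-Deletion}{A digraph $D$ and an integer $k$.}{$k$.}{Is there a set $S\subseteq V(D)$ with $|S|\le k$ and $D-S\in\G$?}

In the \emph{arc version}, $S$ is a set of arcs. We call a problem \emph{hard} if it is \Wone-hard and, unless ETH fails, has no algorithm with running time $f(k)\cdot|V(D)|^{o(k)}$ for any computable $f$.

\subsection{Directed Treewidth}

A \emph{decomposition} of a digraph $D$ is a rooted tree in which every node $r$ has a \emph{bag} $W_r\subseteq V(D)$ and a \emph{guard} $X_r\subseteq V(D)$. The guard of the root is empty. Let $V_r$ be the union of the bags in the subtree of $r$. We require that
\begin{enumerate}
\item the bags are pairwise disjoint and cover $V(D)$, and
\item for every node $r$, each strong component of $D-X_r$ that meets $V_r$ is contained in $V_r$.
\end{enumerate}
Let $\Gamma_r$ be the union of $W_r$, $X_r$ and the guards of the children of $r$. The \emph{width} is $\max_r|\Gamma_r|-1$. The decomposition is \emph{strict} if all bags are nonempty and $V_r$ is a strong component of $D-X_r$ for every non-root node $r$. We write $\dtw^-(D)$ for the least width of a decomposition and $\dtw^+(D)$ for the least width of a strict one.

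Definitions of directed treewidth differ in whether bags may be empty, whether $X_r$ may meet $V_r$, and whether $V_r$ may consist of several strong components. These variants, including the original one~\cite{JRST}, lie between $\dtw^-$ and $\dtw^+$. In the sequel, $\dtw$ denotes \emph{any} function with $\dtw^-\le\dtw\le\dtw^+$.

A \emph{haven of order $w$} assigns to each set $Z$ of fewer than $w$ vertices a strong component $\beta(Z)$ of $D-Z$, so that $Z'\subseteq Z$ implies $\beta(Z)\subseteq\beta(Z')$. The next lemma is from~\cite{JRST}. We repeat the argument because we need it for $\dtw^-$.

\begin{lemma}\label{lem:haven}
If $D$ has a haven of order $\eta+2$, then $\dtw^-(D)>\eta$.
\end{lemma}
\begin{proof}
Suppose there is a decomposition of width at most $\eta$. Choose a deepest node $r$ with $\beta(\Gamma_r)\subseteq V_r$; the root has this property. The component $\beta(\Gamma_r)$ avoids $W_r$, so it meets $V_{r'}$ for a child $r'$. Since $X_{r'}\subseteq\Gamma_r$, the component $\beta(X_{r'})$ also meets $V_{r'}$ and is therefore contained in it. Then $\beta(\Gamma_{r'})\subseteq\beta(X_{r'})\subseteq V_{r'}$, contrary to the choice of $r$.
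\end{proof}

\subsection{Minors and Forbidden Subgraphs}

A digraph $H$ is a \emph{topological minor} of $D$ if $D$ has a subgraph obtained from $H$ by replacing arcs with paths. For butterfly minors we use the description by models~\cite{AKKW,HKLW}. A \emph{model} of $H$ in $D$ has pairwise disjoint \emph{branch sets}, one for each $v\in V(H)$. The branch set of $v$ is the union of an in-tree $I_v$ and an out-tree $O_v$ that share only their common root. Each arc $(u,v)$ of $H$ is represented by an arc of $D$ from $O_u$ to $I_v$. If a model exists, $H$ is a \emph{butterfly minor} of $D$. Every topological minor is a butterfly minor.

For a finite family $\HH$ of digraphs, \textsc{$\HH$-Free SCC Deletion} is \textsc{$\G$-Deletion} for the class of digraphs in which no strong component has a subgraph isomorphic to a member of $\HH$. A digraph is \emph{rooted} if some vertex reaches all others, or equivalently if it has exactly one source component.

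\section{Classification Result}\label{sec:class}

Two published theorems provide the tractable cases.

\begin{theorem}[\cite{CLLOR}]\label{thm:dfvs}
\textsc{Directed Feedback Vertex Set} is in \FPT.
\end{theorem}

\begin{theorem}[\cite{NRSS}]\label{thm:rooted}
If $\HH$ is a fixed finite family of rooted digraphs, then \textsc{$\HH$-Free SCC Deletion} is in \FPT.
\end{theorem}

The following three results are proved in Section~\ref{sec:hard}.

\begin{theorem}\label{thm:dtw}
For every fixed $\eta\ge1$, deletion to $\{D:\dtw(D)\le\eta\}$ is hard, in both the vertex and the arc version.
\end{theorem}

\begin{theorem}\label{thm:minor}
Let $H$ be a strongly connected digraph whose in-degrees and out-degrees are all at least two. Deletion to the digraphs without $H$ as a butterfly minor is hard, in both the vertex and the arc version. The same holds for topological minors.
\end{theorem}

\begin{theorem}\label{thm:pattern}
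Let $H$ be a weakly connected digraph with at least two source components and at least two sink components. Then \textsc{$\{H\}$-Free SCC Deletion} is hard.
\end{theorem}

Theorem~\ref{thm:minor} covers every strongly $2$-connected $H$. The other two theorems give dichotomies.

\begin{theorem}[Full classification]\label{thm:main}\leavevmode
\begin{enumerate}
\item Vertex deletion to $\{D:\dtw(D)\le\eta\}$ is in \FPT\ if $\eta=0$, and \Wone-hard for every fixed $\eta\ge1$.
\item For weakly connected $H$, \textsc{$\{H\}$-Free SCC Deletion} is in \FPT\ if $H$ has a spanning out-tree or a spanning in-tree, and \Wone-hard otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}
An acyclic digraph has a strict decomposition of width $0$: a star with singleton bags and empty guards. A digraph with a cycle $Q$ has a haven of order $2$: let $\beta(Z)$ be any strong component of $D-Z$ that meets $Q$. By Lemma~\ref{lem:haven}, the case $\eta=0$ is therefore DFVS. The first statement follows from Theorems~\ref{thm:dfvs} and~\ref{thm:dtw}.

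If $H$ has a spanning out-tree, Theorem~\ref{thm:rooted} applies. If it has a spanning in-tree, the theorem applies after reversing all arcs of $H$ and of the input. Otherwise $H$ has at least two source components and at least two sink components, and Theorem~\ref{thm:pattern} applies.
\end{proof}

\section{W[1]-hard Problems}\label{sec:hard}

All reductions start from the same problem.

\pbDef{Multicolored Biclique}{A bipartite graph $G$ whose sides are partitioned into classes $A_i=\{a^i_1,\dots,a^i_n\}$ and $B_j=\{b^j_1,\dots,b^j_n\}$ for $i,j\in[q]$.}{$q$.}{Can one vertex be chosen from each class so that the chosen vertices induce $K_{q,q}$?}

\textsc{Multicolored Clique} with classes $V_1,\dots,V_q$ reduces to this problem with the same $q$. Let $A_i$ and $B_i$ be copies of $V_i$, and join $u\in A_i$ to $v\in B_j$ if $i=j$ and $u=v$, or if $i\ne j$ and $uv$ is an edge. Hence \textsc{Multicolored Biclique} is \Wone-hard and has no $f(q)\cdot|V(G)|^{o(q)}$-time algorithm under ETH~\cite[Chapters 13 and 14]{book}. Our reductions run in polynomial time and set $k=4q$, so they transfer both bounds.

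\subsection{Simultaneous Cuts in One Digraph}

A \emph{shape} is a finite set $C$ with two lists $x_1,\dots,x_{d^-}$ and $y_1,\dots,y_{d^+}$ of its elements, where $d^-,d^+\ge2$. Neither list has repetitions, but the lists may overlap. We fix a shape for this subsection. A \emph{core} is a complete digraph on a copy of $C$. The reduction will separate the following two kinds of digraphs.

\begin{definition}
A \emph{unit} consists of a core, one further vertex $z$ called the \emph{probe}, a path from each $x_\ell$ to $z$ (the \emph{in-links}), and a path from $z$ to each $y_\ell$ (the \emph{out-links}). The interiors of the links are pairwise disjoint and avoid the core.
\end{definition}

\begin{definition}
A strongly connected digraph is \emph{deficient} if its vertices can be partitioned into a core $C$ and sets $L$, $\Pi$, $R$ such that the following hold.
\begin{enumerate}
\item Each vertex of $L$ has exactly one in-neighbour, which lies in $C\cup L$.
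\item Each vertex of $R$ has exactly one out-neighbour, which lies in $C\cup R$.
\item Each vertex of $\Pi$ has at most $d^-$ in-neighbours, all in $C\cup L$, and at most $d^+$ out-neighbours, all in $C\cup R$. At least one of these two bounds is not attained.
\end{enumerate}
\end{definition}

\head{Construction.}
Given an instance $G$ of \textsc{Multicolored Biclique}, we build a digraph $D$. For each of the $2q$ classes $K$, create two disjoint paths $K^1$ and $K^2$ with $n+1$ vertices each. We call these $4q$ paths \emph{tracks}, and speak of $A$-tracks and $B$-tracks according to the class.

To \emph{attach a probe} to a core, we add a new vertex $z$ together with its links. A link is a single arc unless it is \emph{routed} through a track $P$ with some length $m\in[n+1]$.
\begin{itemize}
\item A routed in-link starts at $x_\ell$, follows the first $m$ vertices of $P$, and ends at $z$.
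\item A routed out-link starts at $z$, follows the last $m$ vertices of $P$, and ends at $y_\ell$.
\end{itemize}
We add the first and last arcs of the link if they are not yet present. Length $0$ stands for a single arc. We say that the in-links (or out-links) of a probe are $\langle K;m_1,m_2\rangle$ if, for $\ell\in\{1,2\}$, the $\ell$-th of them is routed through $K^\ell$ with length $m_\ell$. The digraph $D$ has the following cores and probes.

\smallskip\noindent{\bf (C-1)} A core $M$. For each non-adjacent pair $a^i_r,b^j_s$, it has a probe with in-links $\langle A_i;r,n+1-r\rangle$ and out-links $\langle B_j;s,n+1-s\rangle$.

\smallskip\noindent{\bf (C-2)} A core $M_A$. For each $i\in[q]$ and $0\le r\le n$, it has a probe with out-links $\langle A_i;r,n-r\rangle$.

\smallskip\noindent{\bf (C-3)} A core $M_B$. For each $j\in[q]$ and $0\le s\le n$, it has a probe with in-links $\langle B_j;s,n-s\rangle$.

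\smallskip\noindent{\bf (C-4)} For each track $P$, a core $M_P$. It has one probe, whose first out-link is routed through $P$ with length $n+1$.

\smallskip
Set $k=4q$. The routed links of a probe use different tracks, so every probe forms a unit with its core and its links. We call it the unit \emph{of} that probe.

\begin{lemma}\label{lem:base}\leavevmode
\begin{enumerate}
\item If $G$ is a yes-instance, there is a set $S$ of $k$ track vertices such that every nontrivial strong component of $D-S$ is deficient. Moreover, every probe is incident with an arc of $D$ that lies on no cycle of $D-S$.
\item If $G$ is a no-instance, every set of at most $k$ vertices of $D$ is disjoint from the unit of some probe.
\end{enumerate}
\end{lemma}
\begin{proof}
Deleting one vertex of a track $P$ leaves a \emph{prefix} with $\lambda(P)$ vertices and a \emph{suffix} with $\rho(P)=n-\lambda(P)$ vertices. An in-link routed through $P$ survives exactly when its length is at most $\lambda(P)$. An out-link survives exactly when its length is at most $\rho(P)$.

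\head{Forward direction.}
Let the vertices $a^i_{r_i}$ and $b^j_{s_j}$ form a biclique. Let $S$ contain one vertex of each track, placed so that
\[
\lambda(A_i^1)=r_i,\quad \lambda(A_i^2)=n+1-r_i,\quad \rho(B_j^1)=s_j,\quad \rho(B_j^2)=n+1-s_j .
\]
We first check that every probe loses a link. A probe from (C-1) keeps its in-links only if $r\le r_i$ and $n+1-r\le n+1-r_i$, that is, only if $r=r_i$. It keeps its out-links only if $s=s_j$. These cannot both hold, because $a^i_{r_i}$ and $b^j_{s_j}$ are adjacent. A probe from (C-2) loses a link because $\rho(A_i^1)+\rho(A_i^2)=n-1$. A probe from (C-3) loses one because $\lambda(B_j^1)+\lambda(B_j^2)=n-1$. A probe from (C-4) loses its first out-link.

Now divide $D-S$ into \emph{parts}, arranged in five levels. Each part contains one core and all probes of that core.
\begin{center}
\begin{tabular}{|c|l|l|}\hline
Level & Core & Track vertices in the part\\ \hline
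1 & $M_A$ & suffixes of the $A$-tracks\\
2 & $M_P$, one part for each $A$-track $P$ & none\\
3 & $M$ & prefixes of the $A$-tracks, suffixes of the $B$-tracks\\
4 & $M_P$, one part for each $B$-track $P$ & none\\
5 & $M_B$ & prefixes of the $B$-tracks\\ \hline
\end{tabular}
\end{center}
An arc between different parts has an end on a track $P$. These arcs are as follows.
\begin{itemize}
\item From the suffix of an $A$-track to $M_P$ (levels $1\to2$) or to a probe of $M$ ($1\to3$).
\item To the prefix of an $A$-track from a probe of $M_A$ ($1\to3$) or of $M_P$ ($2\to3$).
\item From the suffix of a $B$-track to $M_P$ ($3\to4$) or to a probe of $M_B$ ($3\to5$).
\item To the prefix of a $B$-track from a probe of $M$ ($3\to5$) or of $M_P$ ($4\to5$).
\end{itemize}
Each of them increases the level, so every strong component of $D-S$ lies within one part.

If a probe has lost an in-link, the last arc of that link starts in $S$ or in a suffix that belongs to another part. Likewise, the first arc of a lost out-link ends in $S$ or in another part. In both cases the arc lies on no cycle of $D-S$. This proves the second claim of statement~1.

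Let $F$ be a nontrivial strong component of $D-S$. A part without its core is acyclic, since its arcs run along tracks, from prefixes to probes, or from probes to suffixes. So $F$ meets the core $C$ of its part and hence contains it. Let $L$, $\Pi$ and $R$ be the prefix vertices, the probes and the suffix vertices of $F$. Within its part, a prefix vertex is entered only from its predecessor on the track or, if it is the first vertex, from one core vertex. The symmetric statement holds for suffix vertices. Each probe has $d^-$ entering and $d^+$ leaving arcs in $D$, and one of these arcs is not in $F$. Thus $F$ is deficient.

\head{Backward direction.}
Suppose that $S$ has at most $k$ vertices and meets the unit of every probe. We find a biclique. The $4q$ units from (C-4) are pairwise disjoint, so $S$ has exactly one vertex in each of them and no others. In particular, $S$ avoids the cores and probes from (C-1)--(C-3), and it has at most one vertex on each track. If it has none on a track $P$, put $\lambda(P)=0$ and $\rho(P)=n$. In all cases, in-links through $P$ of length at most $\lambda(P)$ and out-links of length at most $\rho(P)$ avoid $S$ on the track.

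Fix $i\in[q]$. If $\rho(A_i^1)+\rho(A_i^2)\ge n$, then $S$ misses the unit from (C-2) with $r=\rho(A_i^1)$. Hence $\lambda(A_i^1)+\lambda(A_i^2)\ge n+1$. Putting $r_i=\lambda(A_i^1)$, we get $r_i\in[n]$ and $\lambda(A_i^2)\ge n+1-r_i$. In the same way, (C-3) shows that $s_j=\rho(B_j^1)$ satisfies $s_j\in[n]$ and $\rho(B_j^2)\ge n+1-s_j$. If $a^i_{r_i}$ and $b^j_{s_j}$ were non-adjacent, $S$ would miss the unit of their probe from (C-1). So these vertices form a biclique.
\end{proof}

\begin{corollary}\label{cor:general}
Suppose that $\G$ contains every digraph whose nontrivial strong components are all deficient, and no digraph that has a unit as a subgraph. Then \textsc{$\G$-Deletion} and its arc version are hard.
\end{corollary}
\begin{proof}
The vertex version is immediate from Lemma~\ref{lem:base}. For the arc version, replace each track vertex $v$ by an arc $(v',v'')$, where $v'$ takes over the entering arcs and $v''$ the leaving ones.

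In a yes-instance, delete $(v',v'')$ for each $v\in S$. Then neither $v'$ nor $v''$ lies on a cycle. Splitting a vertex of $L$ or $R$ preserves deficiency, so all nontrivial strong components are deficient.

In a no-instance, take any $k$ arcs and map each to the vertex of $D$ that its tail came from. The unit of some probe avoids these vertices. After splitting it is still a unit, and it contains none of the $k$ arcs.
\end{proof}

\subsection{Directed Treewidth}

\begin{proof}[Proof of Theorem~\ref{thm:dtw}]
Take the shape with $|C|=d^-=d^+=\eta+1$. We verify the two conditions of Corollary~\ref{cor:general}.

\head{Units.}
Let a digraph $D'$ contain a unit with core $C$ and probe $z$, and let $|Z|\le\eta+1$. If $Z\ne C$, then $C\setminus Z$ is nonempty and strongly connected; let $\beta(Z)$ be the strong component of $D'-Z$ containing it. Let $\beta(C)$ be the strong component of $D'-C$ containing $z$. The haven condition is clear for $Z'\subseteq Z\ne C$. If $Z'\subsetneq C$, pick $x\in C\setminus Z'$. The two links between $x$ and $z$ avoid $Z'$, so $z\in\beta(Z')$ and $\beta(C)\subseteq\beta(Z')$. Thus $\beta$ is a haven of order $\eta+2$, and Lemma~\ref{lem:haven} gives $\dtw(D')>\eta$.

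\head{Deficient digraphs.}
Let $F$ be deficient with partition $C,L,\Pi,R$. We claim that for each $v\notin C$ there is a set $X_v\subseteq C$ of size at most $\eta$ that meets all cycles through $v$.

For $v\in L$, follow the unique in-neighbours backwards. Since $F$ is strongly connected, this walk reaches $C$, say first at $o(v)$. Every cycle through $v$ contains $o(v)$, so we take $X_v=\{o(v)\}$. For $u\in C$ put $o(u)=u$. If $v\in\Pi$ has at most $\eta$ in-neighbours, let $X_v$ consist of $o(u)$ for its in-neighbours $u$. The vertices of $R$, and those of $\Pi$ with at most $\eta$ out-neighbours, are symmetric. This proves the claim.

Take a star whose root has bag $C$ and which has, for each $v\notin C$, a leaf with bag $\{v\}$ and guard $X_v$. By the claim, $\{v\}$ is a strong component of $F-X_v$. We have $\Gamma_r=C$ at the root and $|\Gamma_r|\le\eta+1$ at each leaf. So this is a strict decomposition of width $\eta$.

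Finally, let all nontrivial strong components of $D'$ be deficient. Decompose each of them as above, and give each trivial component a single node. Make the root of one component the parent of all other roots, with empty guards. The result is a strict decomposition of $D'$, so $\dtw(D')\le\eta$.
\end{proof}

\subsection{Butterfly and Topological Minors}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Choose $z\in V(H)$ with the least sum of in-degree and out-degree. Take the shape with $C=V(H)\setminus\{z\}$ whose two lists are the in-neighbours and the out-neighbours of $z$. Every unit contains $H$ as a topological minor, and hence as a butterfly minor. By Corollary~\ref{cor:general}, it remains to show that there is no model of $H$ in a digraph whose nontrivial strong components are deficient.

Suppose there is one. Each arc $(u,v)$ of $H$ yields a path from the root of $u$ to the root of $v$ through $O_u$ and $I_v$. We may discard all vertices that lie on none of these paths. As $H$ is strongly connected, so is the remaining model. It therefore lies in one deficient component $F$, with partition $C,L,\Pi,R$.

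Since $|C|<|V(H)|$, some branch set avoids $C$. Let it belong to $v$, and let $t$ be its root. Suppose $t\in L\cup\Pi$. Then all other vertices of $I_v$ lie in $L$ and have in-degree one in $F$. The in-tree has $|V(I_v)|-1$ arcs of its own, so the number of arcs entering it from outside is at most $\deg_F^-(t)$. Hence $\deg^-_H(v)\le\deg^-_F(t)$. Symmetrically, $\deg^+_H(v)\le\deg^+_F(t)$ if $t\in R\cup\Pi$.

If $t\in L\cup R$, then $v$ has in-degree or out-degree at most one, contrary to the assumption on $H$. If $t\in\Pi$, then $\deg^-_H(v)+\deg^+_H(v)<d^-+d^+$, contrary to the choice of $z$.
\end{proof}

\subsection{Forbidden Subgraphs in Strong Components}

Here the cores and tracks must not contain $H$ by accident, so we thin them out. For a digraph $F$, define the \emph{excess} $\ex(F)=\sum_Q\max(e_Q-1,0)$. The sum is over the strong components $Q$ of $F$, and $e_Q$ is the number of arcs entering $Q$.

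\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
Let $h=|V(H)|$, and let $d^-$ and $d^+$ be the numbers of source and sink components of $H$. Build $D$ for any shape with these two numbers, and transform it into $D'$ in three steps.

\smallskip\noindent{\bf (E-1)} Replace each probe $z$ by a copy $H_z$ of $H$. The arcs entering $z$ now enter distinct source components of $H_z$, and the arcs leaving $z$ leave distinct sink components.

\smallskip\noindent{\bf (E-2)} Replace each other vertex $v$ by a path. The path has one vertex for each arc entering $v$, then a \emph{centre}, and then one vertex for each arc leaving $v$. Each of these arcs is attached at its own vertex.

\smallskip\noindent{\bf (E-3)} Subdivide $h$ times every arc that is not inside a copy $H_z$.

\smallskip
We show that $G$ is a yes-instance if and only if $(D',k)$ is.

\head{Forward direction.}
Take $S$ from Lemma~\ref{lem:base}.1, and let $S'$ consist of the centres of its vertices. A cycle of $D'-S'$ that is not inside one copy $H_z$ projects to a closed walk of $D-S$. Hence every $H_z$ has an entering or leaving arc that lies on no cycle of $D'-S'$. Call such an arc \emph{dead}. Suppose, for contradiction, that a strong component $K$ of $D'-S'$ has a subgraph $H'$ isomorphic to $H$.

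Outside the copies, every vertex has in- and out-degree at most one, except for \emph{forks}, whose degrees are $(2,1)$ or $(1,2)$. In the underlying undirected graph, any two forks or copies are at distance greater than $h$, and every cycle that is not inside a copy has more than $h$ vertices. Suppose $H'$ meets no copy. Being weakly connected, it is then an oriented tree with at most one fork. So all its in-degrees are at most one, or all its out-degrees are. It thus has only one source or only one sink, a contradiction.

Hence $H'$ meets some $H_z$. It is contained in $H_z$ together with the \emph{pendant paths} formed by the subdivision vertices of the arcs incident with $H_z$. Assume that a dead arc enters a source component $U$ of $H_z$. The case of a dead leaving arc is the same with all directions reversed.

Let $H^\circ$ be the subgraph of $H_z$ induced by the vertices that are reachable in $H_z$ from source components other than $U$. The component $K$ is not contained in $H_z$, since every strong component of $H$ has fewer than $h$ vertices. So each vertex of $K$ in $H_z$ is reached within $K$ from outside $H_z$, without using the dead arc. It therefore lies in $H^\circ$. Consequently $H'$ is a subgraph of the digraph $J$ consisting of $H^\circ$ and the pendant paths attached to it.

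We claim that $\ex(J)<\ex(H)$. The vertices of pendant paths and the source components of $H_z$ contribute nothing to $\ex(J)$, as at most one arc enters each. Every other strong component of $J$ is one of $H_z$ and is entered by no more arcs than in $H_z$. Now $H^\circ$ is nonempty, it misses $U$, and no arc of $H_z$ leaves it. By weak connectivity, some arc of $H_z$ enters a strong component $Q$ of $H^\circ$ from outside $H^\circ$. Then $Q$ is not a source component, so by the definition of $H^\circ$ it is also entered by an arc of $H^\circ$. Thus $Q$ contributes strictly less to $\ex(J)$ than to $\ex(H_z)$, which proves the claim.

On the other hand, each nontrivial strong component of $H'$ lies in one of $J$, and those of $J$ are among those of $H_z$. The nontrivial strong components of $H'$ and of $H_z$ agree in number and in total size. It follows that $H'$ and $J$ have the same nontrivial strong components as vertex sets. The remaining vertices of $H'$ lie on no cycle of $J$. So every strong component of $H'$ is one of $J$, and $\ex(H)=\ex(H')\le\ex(J)$. This contradicts the claim.

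\head{Backward direction.}
Let $G$ be a no-instance and let $S'\subseteq V(D')$ have size at most $k$. Map each vertex of $S'$ to the vertex of $D$ in whose replacement it lies or, if it subdivides an arc of $D$, to the tail of that arc. By Lemma~\ref{lem:base}.2, the unit of some probe $z$ avoids the image. The replacements of the vertices and arcs of this unit are untouched by $S'$. Hence the centres of its core vertices reach one another, they reach every source component of $H_z$, and they are reached from every sink component. So all of $H_z$ lies in one strong component of $D'-S'$.
\end{proof}

\section{Approximation}\label{sec:approx}

A \emph{factor-$c$ fpt-approximation} runs in fpt time and either returns a solution of size at most $ck$ or correctly reports that there is none of size at most $k$. Both our algorithms use iterative compression. We insert the vertices one at a time and maintain a solution of size at most $ck$ for the current induced subgraph. After each insertion we have a solution $T$ of size at most $ck+1$. The task is to shrink it or to rule out size $k$.

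Given an ordered partition $(T_1,\dots,T_m)$ of $T$, a \emph{skew cut} is a vertex set $Z$ that meets every path from $T_i$ to $T_j$ with $j<i$. It may contain vertices of $T$.

\begin{theorem}[\cite{CLLOR}]\label{thm:skew}
In time $4^b\cdot|V(D)|^{O(1)}$, one can find a skew cut of size at most $b$ or decide that none exists.
\end{theorem}

After deleting a skew cut, each strong component meets at most one class $T_i$. Conversely, every vertex set $Z$ is a skew cut for the partition that it \emph{induces}. The classes of this partition are the nonempty traces on $T$ of the strong components of $D-Z$, in topological order, followed by the vertices of $T\cap Z$ as singletons.

\subsection{Classes of Bounded Directed Treewidth}

\begin{lemma}\label{lem:split}
If $\dtw^-(F)\le\eta$, $T\subseteq V(F)$ and $p\ge1$, then there is a set $X$ of at most $(\eta+1)\lfloor|T|/p\rfloor$ vertices such that every strong component of $F-X$ has fewer than $p$ vertices of $T$.
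\end{lemma}
\begin{proof}
We use induction on $|T|$; if $|T|<p$, take $X=\emptyset$. Otherwise choose a deepest node $r$ of an optimal decomposition with $|T\cap V_r|\ge p$. Let $X'$ be the set obtained for $T\setminus V_r$, and put $X=X'\cup\Gamma_r$. A strong component of $F-X$ that meets $V_r$ lies in $V_{r'}$ for a child $r'$, so it has fewer than $p$ vertices of $T$. Every other strong component is handled by $X'$.
\end{proof}

Call a class \emph{componentwise} if it is closed under induced subgraphs and contains every digraph whose strong components all belong to it. A \emph{test} for classes $\G\subseteq\G'$ is an algorithm that, given $F$, outputs a true statement of the form ``$F\in\G'$'' or ``$F\notin\G$''.

\begin{theorem}\label{thm:approxwidth}
Let $\G\subseteq\G'$ be componentwise classes, where $\dtw^-(F)\le\eta$ for all $F\in\G$. Given $(D,k)$, one can either find a set $S'$ with $|S'|\le4(\eta+1)k$ and $D-S'\in\G'$, or correctly report that $(D,k)$ is a no-instance of \textsc{$\G$-Deletion}. The algorithm runs in fpt time with parameter $k+\eta$, apart from polynomially many calls to a test.
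\end{theorem}
\begin{proof}
Put $p=2(\eta+1)$. In a compression step we have $T$ with $|T|\le2pk+1$ and $D-T\in\G'$. Try all ordered partitions of $T$ into classes of size less than $p$, and for each look for a skew cut $Z$ of size at most $(p+1)k$.

Suppose $D-S\in\G$ and $|S|\le k$. Lemma~\ref{lem:split}, applied to $D-S$ and $T\setminus S$, gives a set $X$ of size at most $(\eta+1)\cdot2k=pk$. The partition induced by $S\cup X$ has classes of size less than $p$, so the search succeeds. If it fails, we may therefore reject.

Otherwise run the test on each strong component of $D-Z$, and call the component \emph{bad} if it is reported not to be in $\G$. The bad components are disjoint and every solution meets each of them, so we may reject if there are more than $k$. Let $S'$ consist of $Z$ and the vertices of $T$ in bad components. Then $|S'|\le(p+1)k+(p-1)k=2pk$. Each strong component of $D-S'$ either passed the test or is an induced subgraph of $D-T$. Hence $D-S'\in\G'$.
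\end{proof}

When $\G=\G'$ is recognizable in polynomial time, this is a factor-$4(\eta+1)$ fpt-approximation. For directed treewidth itself we can avoid exact recognition. Campos, Lopes, Maia and Sau~\cite{CLMS} give an algorithm, fpt in $w$, that finds a decomposition of width at most $3w-2$ or concludes that there is a haven of order $w$. By Lemma~\ref{lem:haven}, taking $w=\eta+2$ yields a test for $\{\dtw^-\le\eta\}\subseteq\{\dtw^-\le3\eta+4\}$. Both classes are componentwise: a decomposition can be restricted to an induced subgraph, and decompositions of the strong components can be joined under a root with an empty bag.

\begin{corollary}
In fpt time with parameter $k+\eta$, one can either find at most $4(\eta+1)k$ vertices whose deletion leaves $\dtw^-\le3\eta+4$, or correctly report that no deletion of at most $k$ vertices leaves $\dtw\le\eta$.
\end{corollary}

\subsection{Finite Families of Forbidden Subgraphs}

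\begin{theorem}
For every finite family $\HH$, \textsc{$\HH$-Free SCC Deletion} has a factor-$3$ fpt-approximation.
\end{theorem}
\begin{proof}
Let the members of $\HH$ have at most $h$ vertices. A \emph{pattern} is a subgraph isomorphic to one of them. In a compression step we have a solution $T$ with $|T|\le3k+1$. For each ordered partition of $T$, look for a skew cut $Z$ of size at most $k$. If there is one, we treat separately each strong component $K$ of $D-Z$ for which $T_K=T\cap V(K)$ is nonempty.

\head{The search in $K$.}
For a budget $b$, we branch on sets $U^+,U^-\subseteq V(K)$, both initially empty. Let $Z^+$ be a minimum vertex set meeting all paths from $T_K$ to $U^+$ in $K$; it may meet $T_K$ and $U^+$. We take the minimum cut closest to $T_K$. This means that the set $R^+$ of vertices reachable from $T_K$ in $K-Z^+$ is contained in the corresponding set for every other minimum cut. Such a cut exists and is found by a flow computation~\cite[Chapter 8]{book}. Define $Z^-$ and $R^-$ from $U^-$ in the same way with all arcs reversed.

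If $|Z^+|>b$ or $|Z^-|>b$, abandon the branch. If $K[R^+\cap R^-]$ has no pattern, return $Z^+\cup Z^-$. Otherwise pick a pattern there, and branch on adding one of its vertices to $U^+$ or to $U^-$. By closeness, adding a vertex of $R^+$ to $U^+$ increases $|Z^+|$, and similarly for $U^-$. So the search tree has degree at most $2h$ and depth at most $2b+1$.

For each $K$ we use the least $b\le k$ for which some branch returns a set. If there is none, we discard the partition. Let $S'$ be the union of $Z$ and the returned sets. We output $S'$ if $|S'|\le3k$, and reject if no partition gives such a set.

\head{Every output is a solution.}
Suppose a strong component of $D-S'$ contains a pattern. Since $T$ is a solution, this component meets $T$. So it lies in some $K-(Z^+\cup Z^-)$ and meets $T_K$. Then it is contained in $R^+\cap R^-$, which had no pattern when the search returned.

\head{A yes-instance is not rejected.}
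Let $S$ be a solution of size at most $k$, and consider the partition that it induces. A skew cut $Z$ of size at most $k$ is found. Each $T_K$ lies in one strong component of $D-S$, or consists of a single vertex of $S$.

We show that the search in $K$ succeeds with $b=|S\cap V(K)|$. Follow a branch in which $S$ meets all paths of $K$ from $T_K$ to $U^+$ and from $U^-$ to $T_K$. Such a branch is never abandoned. Suppose that a pattern is picked and that no extension keeps this property. Then every vertex of the pattern is reachable from $T_K$ and reaches $T_K$ in $K-S$. This puts the pattern in a strong component of $D-S$, which is impossible. So the branch can be continued until it returns a set, of size at most $2|S\cap V(K)|$. The components $K$ are disjoint, and hence $|S'|\le k+2k$.
\end{proof}

\section{Discussion}\label{sec:disc}

We have shown that the tractability of DFVS does not extend to deletion to any positive directed treewidth, and we have classified \textsc{$\{H\}$-Free SCC Deletion} for weakly connected $H$. The hard instances for Theorem~\ref{thm:dtw} are structurally simple: deleting their cores leaves an acyclic digraph. The problem therefore stays \Wone-hard when the size of a smallest directed feedback vertex set is added to the parameter.

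Our reduction does not settle deletion to bounded DAG-width or directed pathwidth. The decomposition in Theorem~\ref{thm:dtw} guards some probes on the entering side and others on the leaving side, and those measures do not offer this freedom. Nor does the reduction say anything about computing directed treewidth exactly.

Two classifications remain incomplete. Theorem~\ref{thm:minor} does not cover digraphs $H$ with a vertex of in- or out-degree one, and cycles show that some of these are tractable~\cite{GMMlong}. Theorem~\ref{thm:main} does not cover disconnected forbidden subgraphs or families with several members. Finally, we do not know whether the factor in Theorem~\ref{thm:approxwidth} can be made independent of $\eta$.

\end{document}
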